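\documentclass[aps,prd,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{\large\bfseries\boldmath Unitarity of the color-octet contribution and a sum rule for the branching ratios and $CP$ violation in $B\to\pi\pi$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the $B\to\pi\pi$ puzzle under one dynamical assumption, that the soft interaction responsible for the color-octet matrix element conserves probability in the two-meson channels connected by quark exchange. The complex octet parameter of the modified perturbative QCD approach is then replaced by one real phase. It obeys the relation $\mathrm{Re}\,\delta_8=|\delta_8|^2/C_F$, which accounts for the nearly imaginary value found earlier by fitting. We derive a sum rule for $B^0\to\pi^+\pi^-$ and $B^0\to\pi^0\pi^0$ from which both this phase and the penguin amplitude drop out. Its only short-distance input is almost independent of the poorly known spectator scattering. Three soft parameters, instead of four, are fixed in closed form by the $\pi^+\pi^-$ and semileptonic data, up to one sign. We obtain $\mathcal{B}(\pi^0\pi^0)=(1.35\pm0.40)\times10^{-6}$, $A_{CP}(\pi^0\pi^0)=0.48\pm0.23$, $S(\pi^0\pi^0)=0.66\pm0.22$ and $\mathcal{B}(\pi^+\pi^0)=(5.2\pm0.8)\times10^{-6}$. None of these is fitted, and all are consistent with experiment, including the first measurement of $S(\pi^0\pi^0)$.
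\end{abstract}

\maketitle

\section{Introduction}

The measured $B^0\to\pi^0\pi^0$ rate has for twenty years been several times larger than expected in the perturbative QCD (PQCD) approach \cite{KLS,LUY,LMS} and in QCD factorization (QCDF) \cite{BBNS,BN,BHL}. We label the three $B\to\pi\pi$ modes by the pion charges. Their $CP$-averaged branching ratios are \cite{PDG,Bhatt}
\begin{eqnarray}\label{Br-exp}
&&\mathcal{B}_{+-}=(5.43\pm0.26)\times10^{-6},\nonumber\\
&&\mathcal{B}_{+0}=(5.31\pm0.26)\times10^{-6},\\
&&\mathcal{B}_{00}=(1.55\pm0.17)\times10^{-6},\nonumber
\end{eqnarray}
and the direct and mixing-induced $CP$ asymmetries are
\begin{eqnarray}\label{CP-exp}
&&A_{+-}=0.314\pm0.030,\quad S_{+-}=-0.670\pm0.030,\nonumber\\
&&A_{00}=0.20\pm0.17,\qquad S_{00}=0.61\pm0.78,\\
&&A_{+0}=-0.01\pm0.04.\nonumber
\end{eqnarray}
Here $S_{00}$ is the new Belle II result \cite{BelleII26} with its error symmetrized. For $A_{00}$ we take the weighted mean of $0.43\pm0.26$ \cite{BaBar}, $0.14\pm0.37$ \cite{Belle17} and $-0.05\pm0.29$ \cite{BelleII26}. With default inputs, PQCD at next-to-leading order \cite{LMS} and QCDF with tree amplitudes at next-to-next-to-leading order (NNLO) \cite{BHL} both give $\mathcal{B}_{00}\approx0.3\times10^{-6}$. Glauber gluons \cite{LM,LLX} or strong spectator scattering \cite{BHL} raise this to about $0.6\times10^{-6}$.

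L\"u and Yang \cite{LY} reproduced the three branching ratios and the three direct asymmetries in a modified PQCD approach. They fitted two complex soft parameters, a $\pi\pi$ production form factor $\xi^{\pi\pi}$ and a color-octet matrix element $\delta_8=d_1e^{i\phi_1}$. For the latter they found
\begin{equation}\label{LYfit}
d_1=0.250\pm0.015,\quad \phi_1=(-0.440\pm0.016)\pi .
\end{equation}
The approach has since been extended to many other modes \cite{WY,LWY,WYrho,LYrho}. In these works, as in the global flavor-symmetry fits \cite{Bhatt,BRV,Fang}, the color-suppressed amplitude is adjusted to the data that it is meant to explain. The mixing-induced asymmetries were not considered in Ref.~\cite{LY}, and the value of $\phi_1$ was left unexplained.

Another line of work attributes the puzzle to rescattering. Kaidalov and Vysotsky \cite{KV} attached free phases to factorized isospin amplitudes. Chua, Hou and Yang \cite{CHY} and Chua \cite{Chua,Chua18} studied quasi-elastic rescattering among the pseudoscalar mesons, as did Smith \cite{Smith}. Reference~\cite{Chua} is the closest to the present work. It showed that quark exchange lowers $\mathcal{B}_{+-}$ and raises $\mathcal{B}_{00}$, in a fit of thirteen parameters to 43 observables which included the $\pi^0\pi^0$ data and allowed nonunitary rescattering and floating form factors. A unitary treatment of $B\to D\bar D$ has appeared recently \cite{Hu}.

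In this work we show that $\mathcal{B}_{00}$ need not be fitted. We require the soft interaction in the tree amplitudes to conserve probability. The resulting soft matrix is the exchange-type $U(3)$ solution of Ref.~\cite{Chua}, and we claim no novelty for it. To our knowledge the following consequences are new.

(i) The modulus and phase of the color-octet matrix element are related by Eq.~(\ref{optical}). Given $d_1$ of Eq.~(\ref{LYfit}), this relation yields the fitted $|\phi_1|$.

(ii) The neutral $B$ decays obey the sum rules (\ref{SR1}) and (\ref{SR2}). The first is exactly independent of the penguin amplitude and of the soft phase.

(iii) The hard quantity in the sum rules lies at its minimum with respect to spectator scattering. The $\pi^+\pi^-$ data therefore force a large $\pi^0\pi^0$ rate, whatever the inverse moment of the $B$ meson wave function is.

Eight observables are described in this way with three real soft parameters, compared with six observables and four parameters in Ref.~\cite{LY}. Probability conservation is an assumption which we test against data. We do not derive it from QCD.

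The hard amplitudes are given in Sec.~II. Section~III introduces the soft interaction and derives the sum rules, and Sec.~IV treats the color-octet matrix element. Numerical results are discussed in Sec.~V, and Sec.~VI is a summary. The uncertainties are listed in the Appendix.

\section{The hard decay amplitude}

\subsection{Amplitudes and observables}

We use the operator basis of Ref.~\cite{LY}, in which $O_2$ is the color-singlet tree operator, and write $\xi_q=V_{qb}V_{qd}^*$. We assume isospin symmetry and neglect the small Wilson coefficients $C_7$ and $C_8$. After $\xi_c=-\xi_u-\xi_t$ is eliminated, the $\bar B$ amplitudes are \cite{GL}
\begin{eqnarray}\label{gen}
\mathcal{M}_{+-}&\propto&\xi_uT+\xi_tP_1,\nonumber\\
\sqrt2\mathcal{M}_{00}&\propto&\xi_uC+\xi_tP_2,\\
\sqrt2\mathcal{M}_{-0}&=&\mathcal{M}_{+-}+\sqrt2\mathcal{M}_{00}.\nonumber
\end{eqnarray}
The last amplitude has $\Delta I=3/2$. The $\Delta I=3/2$ parts of $O_{9,10}$ are $3/2$ times those of $O_{1,2}$, so that \cite{BF,GPY}
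\begin{equation}
P_1+P_2=-\kappa(T+C),\quad
\kappa=\frac32\,\frac{C_9+C_{10}}{C_1+C_2},
\end{equation}
with $\kappa=-0.0135$ \cite{CDDN}. The first two lines of Eq.~(\ref{gen}) can thus be written as
\begin{eqnarray}
\mathcal{M}_{+-}&\propto&(\xi_u-\kappa\xi_t)T+\xi_t(P_1+\kappa T),\nonumber\\
\sqrt2\mathcal{M}_{00}&\propto&(\xi_u-\kappa\xi_t)C-\xi_t(P_1+\kappa T).
\end{eqnarray}
In terms of the angles of the unitarity triangle,
\begin{equation}
e^{-i\beta}(\xi_u-\kappa\xi_t)=-|\xi_u|\Big(e^{i\alpha}+\kappa\frac{\sin\gamma}{\sin\beta}\Big).
\end{equation}
We denote the phase of the bracket by $\tilde\alpha$. Its modulus is $1.0015$, which we set to one. Removing a common factor, we obtain
\begin{equation}\label{amp}
\bar{\mathcal A}_{+-}=e^{i\tilde\alpha}T+P,\qquad
\sqrt2\bar{\mathcal A}_{00}=e^{i\tilde\alpha}C-P,
\end{equation}
where $P=-|\xi_t/\xi_u|(P_1+\kappa T)$. The $CP$-conjugate amplitudes $\mathcal{A}$ follow from $\tilde\alpha\to-\tilde\alpha$, and the mixing phase is already included in $\bar{\mathcal A}/\mathcal{A}$.

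We leave $P$ as a free complex number. It replaces $\xi^{\pi\pi}$ of Ref.~\cite{LY}, and it contains all hard and soft contributions proportional to $\xi_t$, including charming penguins and penguin annihilation.

The amplitudes are normalized so that a factorized color-allowed transition with unit coefficient has $T=1$. Its branching ratio is
\begin{equation}\label{norm}
\mathcal{N}=\frac{\tau_{B^0}G_F^2m_B^3}{32\pi}f_\pi^2|V_{ud}|^2\,|V_{ub}F_+^{B\pi}(0)|^2,
\end{equation}
which is known from $B\to\pi\ell\nu$. For each neutral mode the observables are defined by
\begin{eqnarray}
&&\mathcal{N}|\bar{\mathcal A}|^2=\mathcal{B}(1+A),\quad \mathcal{N}|\mathcal{A}|^2=\mathcal{B}(1-A),\nonumber\\
&&\mathcal{N}\bar{\mathcal A}\mathcal{A}^*=\mathcal{B}(D+iS),
\end{eqnarray}
so that $D=\pm\sqrt{1-A^2-S^2}$. Inserting Eq.~(\ref{amp}) gives
\begin{subequations}\label{obs}
\begin{eqnarray}
\frac{\mathcal{B}_{+-}}{\mathcal{N}}&=&|T|^2+|P|^2+2\cos\tilde\alpha\,\mathrm{Re}(TP^*),\label{obsB}\\
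\frac{\mathcal{B}_{+-}A_{+-}}{\mathcal{N}}&=&-2\sin\tilde\alpha\,\mathrm{Im}(TP^*),\label{obsA}\\
\frac{\mathcal{B}_{+-}S_{+-}}{\mathcal{N}}&=&|T|^2\sin2\tilde\alpha+2\sin\tilde\alpha\,\mathrm{Re}(TP^*),\label{obsS}\\
\frac{\mathcal{B}_{+-}D_{+-}}{\mathcal{N}}&=&|T|^2\cos2\tilde\alpha+|P|^2\nonumber\\
&&+2\cos\tilde\alpha\,\mathrm{Re}(TP^*).\label{obsD}
\end{eqnarray}
\end{subequations}
The $\pi^0\pi^0$ observables follow from the replacements $\mathcal{B}_{+-}\to2\mathcal{B}_{00}$, $T\to C$ and $P\to-P$. For the charged $B$ meson,
\begin{equation}\label{charged}
\mathcal{B}_{+0}=\frac{\tau_{B^+}}{2\tau_{B^0}}\,\mathcal{N}|T+C|^2,\qquad A_{+0}=0 .
\end{equation}
Corrections to $A_{+0}=0$ are discussed in Ref.~\cite{GLN}.

\subsection{The tree amplitudes and their norm}

Let $a_1$ and $a_2$ be the hard color-allowed and color-suppressed amplitudes. The derivations in Sec.~III do not depend on how they are calculated. For numerical work we use the NNLO result of Ref.~\cite{BHL} (see also Refs.~\cite{BJ,Bell}), which can be written as
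\begin{eqnarray}\label{a12}
a_1&=&1.000+0.011i-x(0.056+0.027i),\nonumber\\
a_2&=&0.240-0.077i+x(0.230+0.051i).
\end{eqnarray}
Here $1+x=r_{\rm sp}/0.445$ is the strength of spectator scattering relative to its default value. It is inversely proportional to the moment $\lambda_B$ of the $B$ meson wave function, and it is the main source of uncertainty in $a_2$.

We define $a_\pm=a_1\pm a_2$ and
\begin{equation}
\Sigma=|a_1|^2+|a_2|^2=\tfrac12\big(|a_+|^2+|a_-|^2\big).
\end{equation}
Equation~(\ref{a12}) gives
\begin{eqnarray}
|a_+|^2&=&1.5420+0.4284x+0.0309x^2,\label{aplus}\\
\Sigma&=&1.0637-0.0100x+0.0594x^2\nonumber\\
&=&1.0632+0.0594(x-0.085)^2 .\label{Sigma}
\end{eqnarray}
The linear term of $\Sigma$ almost vanishes, because the spectator correction is nearly orthogonal to the vector $(a_1,a_2)$. This is a numerical feature of Eq.~(\ref{a12}) and not a symmetry. For $-0.5\le x\le1$, $|a_2|^2$ changes by a factor of eight, while $\Sigma$ stays between $1.06$ and $1.12$. For every real $x$ one has $\Sigma\ge1.063$.

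\section{The contribution of the soft interaction}

\subsection{The soft matrix}

In the emission diagrams the weak vertex produces $u$, $d$ and $\bar u$. Together with the spectator $\bar q$ they can form two pseudoscalar mesons in two ways,
\begin{equation}
|1\rangle=(d\bar u)(u\bar q),\qquad |2\rangle=(u\bar u)(d\bar q).
\end{equation}
The hard process feeds these channels with amplitudes $a_1$ and $a_2$. Soft gluons can turn a color-octet pair into a singlet by rearranging the quarks, which mixes the channels. The full emission amplitudes are then
\begin{equation}
\begin{pmatrix}T_e\\ C_e\end{pmatrix}=U\begin{pmatrix}a_1\\ a_2\end{pmatrix}.
\end{equation}
Gluons do not distinguish $u$ from $d$. Hence $U$ commutes with the interchange of these quarks, which is the interchange $|1\rangle\leftrightarrow|2\rangle$. It is therefore diagonal in the basis $|1\rangle\pm|2\rangle$,
\begin{equation}\label{zpm}
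T_e\pm C_e=z_\pm a_\pm .
\end{equation}
With complex $z_\pm$, Eq.~(\ref{zpm}) is completely general. The $z_\pm$ do not depend on the renormalization scale, since $T_e$, $C_e$ and $a_\pm$ do not.

Our assumption is that $U$ is unitary,
\begin{equation}\label{hyp}
|z_+|=|z_-|=1 .
\end{equation}
It states that the hard amplitude fixes the total probability of the two channels, and that the soft interaction only redistributes it. The motivation is the picture of Ref.~\cite{LY}, in which soft gluons change the color of the quarks but hardly their momenta and spins. One phase remains,
\begin{equation}
e^{i\Delta}=z_-/z_+ ,
\end{equation}
because the common phase can be absorbed in $P$.

The amplitudes in Eq.~(\ref{amp}) also contain $W$ exchange and the difference between up- and charm-quark loops. These have $\Delta I=1/2$, so $T=T_e+\epsilon$ and $C=C_e-\epsilon$. Equations~(\ref{zpm}) and (\ref{hyp}) then give
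\begin{eqnarray}
|T+C|^2&=&|a_+|^2,\label{cons1}\\
|T|^2+|C|^2&=&\Sigma+2\,\mathrm{Re}(\epsilon^*z_-a_-)+2|\epsilon|^2 .\label{cons2}
\end{eqnarray}
We set $\epsilon=0$ in the formulas below and include its effect in the uncertainty of $\Sigma$.

\subsection{Sum rules}

Subtracting Eq.~(\ref{obsD}) from Eq.~(\ref{obsB}) removes the penguin amplitude, as is well known \cite{Charles,BPRS,GHLP}:
\begin{eqnarray}\label{TCmod}
\mathcal{B}_{+-}(1-D_{+-})&=&2\mathcal{N}|T|^2\sin^2\tilde\alpha,\nonumber\\
2\mathcal{B}_{00}(1-D_{00})&=&2\mathcal{N}|C|^2\sin^2\tilde\alpha .
\end{eqnarray}
Adding the two lines and using Eq.~(\ref{cons2}), we find
\begin{equation}\label{SR1}
\mathcal{B}_{+-}(1-D_{+-})+2\mathcal{B}_{00}(1-D_{00})=2\mathcal{N}\Sigma\sin^2\tilde\alpha .
\end{equation}
This holds for any $P$, $\Delta$ and $\tilde\alpha$.

The factor 2 in front of $\mathcal{B}_{00}$ has a simple origin. Only half of the state $(u\bar u)(d\bar d)$ is $\pi^0\pi^0$, and the other half is a pair of isoscalar mesons. Elastic $\pi\pi$ rescattering \cite{KV} would conserve $|T|^2+|C|^2/2$ instead.

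Since $D_{00}$ is poorly measured, a second form is useful. We subtract Eq.~(\ref{obsD}) from the $\pi^0\pi^0$ version of Eq.~(\ref{obsB}) and use $\cos2\tilde\alpha=2\cos^2\tilde\alpha-1$. The result is
\begin{eqnarray}\label{SR2}
&&2\mathcal{B}_{00}-D_{+-}\mathcal{B}_{+-}=\mathcal{N}\Sigma\nonumber\\
&&\quad-2\mathcal{N}\cos\tilde\alpha\,\big\{|T|^2\cos\tilde\alpha+\mathrm{Re}[(T+C)P^*]\big\}.
\end{eqnarray}
The second line is small because $\tilde\alpha$ is close to $90^\circ$. At $\tilde\alpha=90^\circ$, Eq.~(\ref{obs}) gives $\mathcal{B}_{+-}D_{+-}=\mathcal{N}(|P|^2-|T|^2)$, so that tree dominance means $D_{+-}<0$. We take this sign throughout. In this limit the sum rule becomes
\begin{equation}\label{SR3}
\mathcal{B}_{00}=\tfrac12\Big[\mathcal{N}\Sigma-\mathcal{B}_{+-}\sqrt{1-A_{+-}^2-S_{+-}^2}\,\Big].
\end{equation}
No soft parameter appears in Eq.~(\ref{SR3}). The tree rate that is missing from $\pi^+\pi^-$ must appear in the neutral channel.

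\subsection{Solution for the soft parameters}

For general $\tilde\alpha$ we choose the overall phase so that $T>0$. Equations~(\ref{TCmod}), (\ref{obsA}) and (\ref{obsS}) give
\begin{eqnarray}
T^2&=&\frac{\mathcal{B}_{+-}(1-D_{+-})}{2\mathcal{N}\sin^2\tilde\alpha},\label{solT}\\
P&=&\frac{\mathcal{B}_{+-}(S_{+-}+iA_{+-})/\mathcal{N}-T^2\sin2\tilde\alpha}{2T\sin\tilde\alpha}.\label{solP}
\end{eqnarray}
Equations~(\ref{cons1}) and (\ref{cons2}) then fix $C$,
\begin{eqnarray}\label{solC}
\mathrm{Re}\,C&=&\frac{|a_+|^2-\Sigma}{2T},\nonumber\\
\mathrm{Im}\,C&=&\mp\sqrt{\Sigma-T^2-(\mathrm{Re}\,C)^2}.
\end{eqnarray}
Finally, $2T=z_+a_++z_-a_-$ gives the soft phase,
\begin{equation}\label{solD}
\Delta=\pm\arccos\frac{2T^2-\Sigma}{|a_+||a_-|}-\arg\frac{a_-}{a_+}.
\end{equation}
The signs in Eqs.~(\ref{solC}) and (\ref{solD}) are correlated, because $\mathrm{Im}[(T-C)(T+C)^*]=-2T\,\mathrm{Im}\,C$. A solution exists if and only if
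\begin{equation}\label{exist}
\big||a_+|-|a_-|\big|\le2T\le|a_+|+|a_-| ,
\end{equation}
and it is unique up to this sign. The three $\pi^+\pi^-$ observables thus determine all the others.

The branching ratio $\mathcal{B}_{00}$ can be bounded without knowing the phase of $C$. From $|\mathrm{Re}(CP^*)|\le|C||P|$ we have
\begin{equation}\label{bound}
\Big|\mathcal{B}_{00}-\frac{\mathcal{N}}{2}\big(|C|^2+|P|^2\big)\Big|\le\mathcal{N}|\cos\tilde\alpha|\,|C||P| ,
\end{equation}
where $|C|^2=\Sigma-T^2$. The lower limit increases with $|C|$ when $|C|>|P\cos\tilde\alpha|$. Inserting the minimum of Eq.~(\ref{Sigma}) therefore gives a lower bound on $\mathcal{B}_{00}$ that is valid for every $x$.

\section{Color-octet matrix element}

We now express $\Delta$ through the color-octet matrix element. The tree operators satisfy
\begin{equation}
O_1=\frac{O_2}{N_c}+2O^{(8)},
\end{equation}
where $O^{(8)}=(\bar dT^au)_{V-A}(\bar uT^ab)_{V-A}$. As in Ref.~\cite{LY}, the soft matrix elements are taken at lowest order in the hard corrections. With $X$ the factorized matrix element of $O_2$, we write
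\begin{equation}
\langle1|O_2|\bar B\rangle=sX,\qquad\langle1|O^{(8)}|\bar B\rangle=\delta_8\,sX .
\end{equation}
Thus $\delta_8$ is the ratio of the octet to the singlet matrix element. Reference~\cite{LY} sets $s=1$, and a similar parametrization was used in Ref.~\cite{NS}.

By a Fierz transformation, the interchange of the two produced quarks takes $O_1$ into $O_2$. The operators $O_2\pm O_1$ therefore feed only the channels $|1\rangle\pm|2\rangle$. Without the soft interaction their matrix elements with $|1\rangle$ are $(1\pm1/N_c)X$, and the soft interaction multiplies these by $z_\pm$. Hence
\begin{equation}
s\Big[1\pm\Big(\frac1{N_c}+2\delta_8\Big)\Big]=z_\pm\Big(1\pm\frac1{N_c}\Big),
\end{equation}
or equivalently
\begin{equation}\label{zdelta}
z_+=s(1+u\delta_8),\qquad z_-=s(1-v\delta_8),
\end{equation}
with $u=2N_c/(N_c+1)$ and $v=2N_c/(N_c-1)$.

The condition $|z_+|=|z_-|$ reads
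\begin{equation}
2(u+v)\,\mathrm{Re}\,\delta_8=(v^2-u^2)|\delta_8|^2 .
\end{equation}
Since $(v-u)/2=2N_c/(N_c^2-1)=1/C_F$, we obtain
\begin{equation}\label{optical}
\mathrm{Re}\,\delta_8=\frac{|\delta_8|^2}{C_F},\qquad\mbox{i.e.,}\quad\cos\phi_1=\frac34d_1 .
\end{equation}
This has the form of an optical theorem. It confines $\delta_8$ to a circle through the origin, so a small octet matrix element must be nearly imaginary.

With Eq.~(\ref{optical}) one has $|1+u\delta_8|^2=1+uv|\delta_8|^2$. The remaining condition $|z_+|=1$ therefore gives
\begin{equation}\label{depl}
|s|^2\Big(1+\frac{2N_c}{C_F}|\delta_8|^2\Big)=1 .
\end{equation}
A nonzero octet term must be accompanied by a smaller singlet term. This effect is absent when $s=1$. Solving Eq.~(\ref{zdelta}) for $N_c=3$, we find
\begin{equation}\label{deltaDelta}
\delta_8=\frac23\,\frac{1-e^{i\Delta}}{2+e^{i\Delta}},\qquad|s|=\frac13\sqrt{5+4\cos\Delta}.
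\end{equation}

Equation~(\ref{optical}) was not imposed in the fit of Ref.~\cite{LY}, so that fit provides a check. For $d_1=0.250\pm0.015$ it requires
\begin{equation}
|\phi_1|=(0.440\pm0.004)\pi ,
\end{equation}
to be compared with the fitted $(0.440\pm0.016)\pi$. The corresponding soft phase is $\Delta=60^\circ$. Agreement to three digits is accidental, since Ref.~\cite{LY} adds the octet term to different hard amplitudes and keeps $s=1$. The comparison does show that the nearly imaginary fitted value is the one unitarity calls for.

\section{Numerical analysis and discussion}

All numbers in this section follow from the closed formulas above. From Ref.~\cite{PDG} we take $\tau_{B^0}=1.517$~ps, $\tau_{B^+}/\tau_{B^0}=1.076$, $m_B=5.280$~GeV, $f_\pi=130.2$~MeV, $|V_{ud}|=0.9737$, $\beta=22.6^\circ$ and $\gamma=(65.7\pm3.0)^\circ$. These angles are measured without $B\to\pi\pi$ input. Together with $|V_{ub}|F_+^{B\pi}(0)=(9.24\pm0.28)\times10^{-4}$ \cite{Ha}, they give
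\begin{equation}
\mathcal{N}=(6.30\pm0.40)\times10^{-6},\quad\tilde\alpha=(93.5\pm3.0)^\circ .
\end{equation}

We take $x=0\pm0.5$ and assign two further uncertainties to $\Sigma$. The first is $\pm0.05$ for higher orders, which is the size of the two-loop vertex contribution \cite{BHL}. The second comes from $\epsilon$, which is a few percent in QCDF \cite{BN}. Allowing $\pm0.05$ for each of its components changes Eq.~(\ref{cons2}) by $\pm0.08$. The combined error is $\pm0.09$. It is an estimate and not a bound.

The $\pi^+\pi^-$ data give $D_{+-}=-0.6727$. Equations~(\ref{solT}) and (\ref{solP}) then yield
\begin{equation}
T=0.8506,\qquad P=-0.2882+0.1594i .
\end{equation}
With $|a_+|=1.242$ and $|a_-|=0.765$, the condition (\ref{exist}) is satisfied, and $|C|^2=\Sigma-T^2=0.3401$.

Before any choice of sign is made, Eq.~(\ref{bound}) gives $1.34\times10^{-6}\le\mathcal{B}_{00}\le1.49\times10^{-6}$ at $x=0$. For arbitrary $x$, with the other inputs at their central values, it gives
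\begin{equation}\label{lower}
\mathcal{B}_{00}\ge1.33\times10^{-6}.
\end{equation}
A large $\pi^0\pi^0$ rate is thus unavoidable under Eq.~(\ref{hyp}), and it does not require a small $\lambda_B$.

The lower sign in Eq.~(\ref{solC}) leads to $\mathcal{B}_{00}=1.41\times10^{-6}$ and $A_{00}=-0.85$, and this asymmetry is excluded by Eq.~(\ref{CP-exp}). The choice of sign is the only use we make of the $\pi^0\pi^0$ data. The upper sign gives
\begin{eqnarray}
&&C=0.2812-0.5109i,\nonumber\\
&&CP^*=-0.1625+0.1024i,
\end{eqnarray}
and $\Delta=66.2^\circ-9.7^\circ=56.5^\circ$. From Eqs.~(\ref{obs}) and (\ref{charged}) we obtain
\begin{eqnarray}\label{results}
&&\mathcal{B}_{00}=(1.35\pm0.40)\times10^{-6},\nonumber\\
&&\mathcal{B}_{+0}=(5.2\pm0.8)\times10^{-6},\\
&&A_{00}=0.48\pm0.23,\qquad S_{00}=0.66\pm0.22 .\nonumber
\end{eqnarray}
The soft parameters, from Eq.~(\ref{deltaDelta}), are
\begin{eqnarray}
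&&\Delta=(57\pm15)^\circ,\qquad|s|=0.89\pm0.05,\nonumber\\
&&d_1=0.24\pm0.07,\qquad\phi_1=(-0.44\pm0.02)\pi .
\end{eqnarray}
The values of $d_1$ and $\phi_1$ agree with Eq.~(\ref{LYfit}), although here they are derived from the $\pi^+\pi^-$ mode alone.

\begin{table*}[t]
\caption{\label{tab1}Branching ratios and $CP$ asymmetries. The column ``$\Delta=0$'' uses the hard tree amplitudes with the same $P$ and with $T>0$. The values of Ref.~\cite{LY} are the central results of its four-parameter fit to earlier data on the six observables shown.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Observable & $\Delta=0$ & This work & Fit of Ref.~\cite{LY} & Data\\ \hline
$\mathcal{B}_{+-}\times10^{6}$ & $7.2$ & input & $5.14$ & $5.43\pm0.26$\\
$A_{+-}$ & $0.28$ & input & $0.33$ & $0.314\pm0.030$\\
$S_{+-}$ & $-0.61$ & input & --- & $-0.670\pm0.030$\\
$\mathcal{B}_{+0}\times10^{6}$ & $5.2$ & $5.2\pm0.8$ & $5.72$ & $5.31\pm0.26$\\
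$A_{+0}$ & $0$ & $0$ & $0.005$ & $-0.01\pm0.04$\\
$\mathcal{B}_{00}\times10^{6}$ & $0.51$ & $1.35\pm0.40$ & $1.50$ & $1.55\pm0.17$\\
$A_{00}$ & $-0.19$ & $0.48\pm0.23$ & $0.23$ & $0.20\pm0.17$\\
$S_{00}$ & $0.96$ & $0.66\pm0.22$ & --- & $0.61\pm0.78$
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab1} compares the results with experiment. The phase $\Delta$ lowers $\mathcal{B}_{+-}$ and raises $\mathcal{B}_{00}$, and it leaves $\mathcal{B}_{+0}$ unchanged. With the correlations given in the Appendix, the four results in Eq.~(\ref{results}) have $\chi^2=2.8$. Most of this comes from $A_{00}$. That mild tension is independent of Eq.~(\ref{hyp}), since isospin alone gives $A_{00}\approx0.5$ once the three branching ratios and the $\pi^+\pi^-$ asymmetries are fixed.

The assumption can also be tested directly. We drop Eq.~(\ref{hyp}) and determine $C$ from the measured $\mathcal{B}_{+0}$ and $\mathcal{B}_{00}$, which gives $C=0.258-0.581i$. With linearly propagated errors, the data and the hard amplitudes compare as follows:
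\begin{equation}\label{test}
\begin{array}{lcc}
 & \mbox{data} & \mbox{hard}\\
|T| & 0.85\pm0.04 & 1.00\\
|C| & 0.64\pm0.06 & 0.25\\
|T+C| & 1.25\pm0.05 & 1.24\\
|T-C| & 0.83\pm0.11 & 0.77\\
|T|^2+|C|^2\quad & 1.13\pm0.11 & \quad1.06\quad
\end{array}
\end{equation}
The first two lines display the puzzle. The last three are the quantities that a unitary $U$ preserves, and they agree. The whole discrepancy can be assigned to the phase of $(T-C)/(T+C)$, which is about $72^\circ$ in the data and $10^\circ$ in the hard amplitudes.

The conserved norm is similar in PQCD. Without $\delta_8$ and $\xi^{\pi\pi}$, Table~I of Ref.~\cite{LY} gives $\mathcal{B}_{+-}=7.48\times10^{-6}$ and $\mathcal{B}_{00}=0.14\times10^{-6}$. At $\tilde\alpha=90^\circ$, Eq.~(\ref{obsB}) implies $\mathcal{B}_{+-}+2\mathcal{B}_{00}=\mathcal{N}(\Sigma+2|P|^2)$ and $\mathcal{N}|P|^2\le2\mathcal{B}_{00}$. Their amplitudes therefore have $\mathcal{N}\Sigma=(7.2\mbox{--}7.8)\times10^{-6}$, with a 15\% error from the form factor. This is consistent with the value $6.7\times10^{-6}$ used here and with the measured $(7.1\pm0.5)\times10^{-6}$.

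Several limitations should be stated. The assumption (\ref{hyp}) was formulated with the data known, so Eq.~(\ref{results}) is a prediction only in the sense that these observables are not inputs. Neither $\Delta$ nor $P$ is calculated. Present errors do not exclude purely elastic $\pi\pi$ rescattering, which with the same inputs gives $\mathcal{B}_{00}\approx2.2\times10^{-6}$ with about twice our uncertainty. The phase $\Delta$ is also not universal. The small $B^0\to\rho^0\rho^0$ rate leaves no room for a phase of this size, and rescattering of this type does not remove the discrepancies in $B\to D\pi$ \cite{EIM}. Better values of $|V_{ub}|F_+^{B\pi}(0)$, $\gamma$ and $S_{00}$ would make Eq.~(\ref{SR1}) a sharper test, limited mainly by $\epsilon$.

\section{Summary}

We have examined $B\to\pi\pi$ decays under the assumption that soft quark exchange conserves probability. The color-octet matrix element then depends on one real phase and satisfies $\mathrm{Re}\,\delta_8=|\delta_8|^2/C_F$, which explains the phase found in the modified PQCD fit. The neutral $B$ decays obey a sum rule that is free of the penguin amplitude and of the soft phase, and is almost free of the uncertainty in spectator scattering. The $\pi^+\pi^-$ and semileptonic data then give $\mathcal{B}(B^0\to\pi^0\pi^0)=(1.35\pm0.40)\times10^{-6}$, and all eight measured observables are described with three real soft parameters. A derivation of the assumption and of $\Delta\approx60^\circ$ from QCD remains open.

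\appendix

\section{Uncertainties of the results}

Each input is moved to the two ends of its range, and Eqs.~(\ref{solT})--(\ref{solD}) are evaluated again. Table~\ref{tab2} lists half the difference between the results at the upper and lower ends. The inputs are treated as uncorrelated, and $\Sigma$ is varied at fixed $|a_+|$. The dependence of $\mathcal{B}_{00}$ on $x$ is mostly quadratic, with values $1.42$, $1.35$ and $1.37$ in units of $10^{-6}$ at $x=-0.5$, $0$ and $0.5$.

\begin{table}[h]
\caption{\label{tab2}Shifts of the results under variation of the inputs. Branching ratios are in units of $10^{-6}$.}
\begin{ruledtabular}
\begin{tabular}{lrrrrr}
Input & $\mathcal{B}_{+0}$ & $\mathcal{B}_{00}$ & $A_{00}$ & $S_{00}$ & $\Delta$\\ \hline
$\mathcal{B}_{+-}$ & $0$ & $-0.092$ & $0.008$ & $0.041$ & $-4.6^\circ$\\
$A_{+-}$ & $0$ & $0.034$ & $-0.023$ & $0.027$ & $0.8^\circ$\\
$S_{+-}$ & $0$ & $-0.073$ & $-0.030$ & $0.000$ & $-1.7^\circ$\\
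$\tilde\alpha$ & $0$ & $-0.144$ & $-0.062$ & $-0.076$ & $-0.6^\circ$\\
$\mathcal{N}$ & $0.332$ & $0.207$ & $-0.010$ & $-0.055$ & $6.1^\circ$\\
$x$ & $0.726$ & $-0.026$ & $-0.182$ & $0.126$ & $-0.9^\circ$\\
$\Sigma$ & $0$ & $0.282$ & $0.112$ & $-0.148$ & $10.6^\circ$\\ \hline
Total & $0.80$ & $0.40$ & $0.23$ & $0.22$ & $13^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}

The component of $\epsilon$ orthogonal to $z_-a_-$ changes $\Delta$ by a further $7^\circ$ and does not affect the observables at first order. It is included in the error of $\Delta$ quoted in Sec.~V.

Let $w_k$ be the first four entries of row $k$. The covariance matrix used for $\chi^2$ is $\sum_kw_kw_k^{T}$ plus the diagonal matrix of experimental variances. The differences between data and theory are $(0.084,\,0.200,\,-0.277,\,-0.05)$. Taken in this order, each conditioned on the preceding ones, they contribute $0.01$, $0.20$, $2.6$ and $0.00$ to $\chi^2$.

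\end{document}
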